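\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Sd}{\mathbb{S}^d}
\newcommand{\X}{\tilde X}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\oM}{\overline{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of convergence in Total Variation for nonlinear functionals of random hyperspherical harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T_\ell$ be the Gaussian Laplace eigenfunction of degree $\ell$ on the sphere $\Sd$, $d\ge2$. Caramellino, Giorgio and Rossi (2024) proved that smooth integral functionals of $T_\ell$ of Hermite rank $2$ are asymptotically normal in Total Variation distance, with rate $\ell^{-(1-\varepsilon)/2}$ for every $\varepsilon>0$. We give a short proof based on Stein's equation, one integration by parts in the radial direction of the eigenspace, and rotation invariance. The only estimate on special functions that it uses is the classical pointwise bound for Gegenbauer polynomials. The proof needs just one derivative of the nonlinearity, and it improves the rate to $\ell^{-1/2}$ for $d=2$, $\ell^{-1}\log\ell$ for $d=3$ and $\ell^{-1}$ for $d\ge4$. A brief additional argument gives the rate $\ell^{-1/2}$ without any smoothness, in particular for the excursion area at a nonzero level.
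\end{abstract}

\smallskip
\noindent
Mathematics Subject Classification 60G60, 60F05, 42C10.

\tableofcontents

\section{Introduction}

The random hyperspherical harmonic $T_\ell$ is a standard Gaussian element of the $\ell$th eigenspace of the Laplacian on $\Sd$, scaled to have unit variance at each point. Many of its statistics, the area of an excursion set among them, have the form
$$
X_\ell=\int_{\Sd}\varphi(T_\ell(x))\,dx .
$$
Their high energy behavior was studied by Marinucci and Wigman \cite{MW11,MW14} for $d=2$ and by Marinucci and Rossi \cite{MR15} in every dimension. These works show that, when the second Hermite coefficient of $\varphi$ is nonzero, $X_\ell$ is dominated by its second chaotic component, which is a centered chi-square variable up to a factor. This leads to a quantitative Central Limit Theorem in Wasserstein distance.

Caramellino, Giorgio and Rossi \cite{CGR24} (see also \cite{Gio24}) obtained convergence in Total Variation for smooth $\varphi$. They start from the Wasserstein bound and apply the regularization result of Bally, Caramellino and Poly \cite{BCP20}. This requires uniform bounds on Malliavin--Sobolev norms of every order and an estimate of the variance of the Malliavin covariance. Both are derived from the diagram formula, by means of spanning trees and, for $d=2$, a case analysis of fourfold integrals of Legendre polynomials.

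In this paper we prove their theorem using only second moments. We write the rescaled functional as $S+W$, where $S$ is the standardized chi-square variable, and in Stein's equation we integrate by parts against $S$ alone. The resulting factor is again an integral of a function of $T_\ell$, so its variance is bounded by orthonormality. The remainder $W$ is almost uncorrelated with every bounded function of $S$, by rotation invariance in the eigenspace. It therefore enters the bound through $\E[W^2]$ rather than $\E[W^2]^{1/2}$, and a crude estimate of $\E[W^2]$ is enough. No result of \cite{BCP20,CGR24,MR15} is used.

Several of the ideas have a history. Combining Stein's equation with Gaussian integration by parts is the method of Nourdin and Peccati \cite{NP09,NP12}. Total Variation bounds for nonlinearities with one derivative were developed for the Breuer--Major theorem in \cite{NPY19,NNP21,ADP24}. Splitting a statistic into a leading term and a remainder inside Stein's equation is a standard device, see Chen and Shao \cite{CS07}. The variable $S$ is also the basis of the second chaos computations for invariant functionals in \cite{GKF26}. What we add is the restriction of the integration by parts to $S$ in this problem, together with the averaging argument for $W$.

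Appendix \ref{app}, which is not needed for the main theorem, removes the smoothness of $\varphi$ altogether. There we borrow an observation of Maini, Rossi and Zheng \cite{MRZ25} (see also \cite{Mai25}, and \cite{Gro26} for Berry's model): the decay of high moments of the covariance can compensate for the roughness of $\varphi$.

\subsection{Notation}

We write $Z$ for a standard Gaussian variable, $\nu$ for its law and $\|\cdot\|$ for the norm of $L^2(\nu)$. The Hermite polynomials are $H_0=1$, $H_1=z$, $H_2=z^2-1,\dots$, with $\|H_q\|^2=q!$. The surface measure $dx$ on $\Sd$ is normalized to have mass one, which has no effect on standardized functionals. The letters $C,c$ denote positive constants that depend only on $d$, while constants in $O(\cdot)$ may also depend on $\varphi$. By regularity of Borel measures on $\R$, the Total Variation distance satisfies
\begin{equation}\label{TV}
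\dTV(X,Y):=\sup_{A\text{ Borel}}|\mathbb P(X\in A)-\mathbb P(Y\in A)|=\sup_{h\in C(\R;[0,1])}|\E[h(X)]-\E[h(Y)]|.
\end{equation}

\section{Motivations and main results}

\subsection{Random hyperspherical harmonics}

Fix $d\ge2$. For $\ell\ge1$, let $Y_{\ell,1},\dots,Y_{\ell,n}$ be a real orthonormal basis of the spherical harmonics of degree $\ell$. Here
$$
n=n_{\ell;d}=\frac{2\ell+d-1}{\ell}\binom{\ell+d-2}{\ell-1}\sim\frac{2\,\ell^{d-1}}{(d-1)!}.
$$
Given a standard Gaussian vector $a$ in $\R^n$, set
$$
T_\ell(x)=\la a,u_x\ra,\qquad u_x=n^{-1/2}\big(Y_{\ell,1}(x),\dots,Y_{\ell,n}(x)\big).
$$
The addition theorem \cite[\S9.6]{AAR99} states that $\la u_x,u_y\ra=G_{\ell;d}(\la x,y\ra)$. The Gegenbauer polynomial $G_{\ell;d}$ is the Jacobi polynomial $P_\ell^{(\alpha,\alpha)}$, $\alpha=d/2-1$, divided by its value at $1$. In particular $u_x$ is a unit vector and $|G_{\ell;d}|\le1$ on $[-1,1]$. We put
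$$
M_q=\iint\la u_x,u_y\ra^q\,dx\,dy,\qquad \oM_q=\iint|\la u_x,u_y\ra|^q\,dx\,dy .
$$
Since the $Y_{\ell,m}$ are orthonormal and have mean zero,
\begin{equation}\label{ortho}
\int T_\ell\,dx=0,\qquad \int T_\ell^2\,dx=\frac{|a|^2}{n},\qquad M_1=0,\qquad M_2=\frac1n .
\end{equation}

\subsection{Statistics of random hyperspherical harmonics}

For $\varphi\in L^2(\nu)$ write $\varphi=\sum_{q\ge0}b_qH_q/q!$, where $b_q=\E[\varphi(Z)H_q(Z)]$, and let
$$
X_\ell=\int_{\Sd}\varphi(T_\ell(x))\,dx,\qquad \X_\ell=\frac{X_\ell-\E[X_\ell]}{\sqrt{\Var(X_\ell)}} .
$$
The result that we reprove is the following. In its statement, $L$ is the Ornstein--Uhlenbeck operator and $\DD^{k,p}$ is the Sobolev space of functions whose derivatives of order $0,\dots,k$ lie in $L^p(\nu)$.

\begin{theorem}[Main theorem of \cite{CGR24}]\label{CGR}
Suppose that $b_2\ne0$, and put $\phi=\sum_{q\ge2}|b_q|H_q/q!$. Suppose that $\varphi$, $L\varphi$, $\phi$ and $L\phi$ belong to $\DD^{k,p}$ for all $k\ge0$ and $p\ge2$. Then, for every $0<\varepsilon<1$, as $\ell\to\infty$ along even integers,
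$$
\dTV(\X_\ell,Z)=O_\varepsilon\big(\ell^{-\frac{1-\varepsilon}{2}}\big).
$$
\end{theorem}

\subsection{Statement of the main results}

We work under a weaker condition.

\begin{assumption}\label{ass}
The function $\varphi$ is of class $C^1$, both $\varphi$ and $z\varphi'(z)$ belong to $L^2(\nu)$, and $b_2\neq0$.
\end{assumption}

This follows from the hypotheses of Theorem \ref{CGR}. Indeed, a function in $\DD^{2,4}$ has a $C^1$ version with $\varphi'\in L^4(\nu)$, and then $z\varphi'\in L^2(\nu)$ by the Cauchy--Schwarz inequality. By Fubini's theorem, the choice of version almost surely does not affect $X_\ell$. Hence the next statement contains Theorem \ref{CGR}.

\begin{theorem}\label{main}
Under Assumption \ref{ass}, as $\ell\to\infty$ (with no restriction on parity),
$$
\dTV(\X_\ell,Z)=O(r_{\ell;d}),\qquad
r_{\ell;d}:=\begin{cases}\ell^{-1/2}& d=2,\\ \ell^{-1}\log\ell& d=3,\\ \ell^{-1}& d\ge4.\end{cases}
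$$
\end{theorem}

\begin{remark}\rm
For $d=2$ this rate cannot be improved in general. If $\varphi=H_2$, then $\X_\ell=(|a|^2-n)/\sqrt{2n}$, and the characteristic function of the chi-square law gives $\E[e^{i\X_\ell}]=\exp\big(-\frac12-\frac i3\sqrt{2/n}+O(1/n)\big)$. So $\dTV(\X_\ell,Z)\ge\frac12|\E[\sin\X_\ell]|\ge cn^{-1/2}$ for large $\ell$, and $n=2\ell+1$. We make no claim of optimality for $d\ge3$.
\end{remark}

The rate $\ell^{-1/2}$ does not require any regularity.

\begin{theorem}\label{rough}
If $\varphi\in L^2(\nu)$ and $b_2\ne0$, then $\dTV(\X_\ell,Z)=O(\ell^{-1/2})$ as $\ell\to\infty$.
\end{theorem}

For the indicator of $[s,+\infty)$ one has $b_2=se^{-s^2/2}/\sqrt{2\pi}$. Thus Theorem \ref{rough} covers the excursion area at every level $s\ne0$, a case left open in \cite{CGR24}. Its proof is in Appendix \ref{app}.

\section{Proof of the main result}

\subsection{On the proof}\label{tools}

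We use three standard facts about Gaussian measures.

\medskip
\noindent\textbf{Stein's equation} \cite[Theorem 3.3.1]{NP12}. For every continuous $h:\R\to[0,1]$ there is $f\in C^1(\R)$ such that
\begin{equation}\label{stein}
f'(t)-tf(t)=h(t)-\E[h(Z)],\qquad \|f\|_\infty\le\sqrt{\pi/2},\qquad \|f'\|_\infty\le2 .
\end{equation}

\medskip
\noindent\textbf{Radial integration by parts.} Let $\xi$ be a standard Gaussian vector in $\R^k$ and let $\Phi\in C^1(\R^k)$. If $\Phi(\xi)$ is square integrable and $\la\xi,\nabla\Phi(\xi)\ra$ is integrable, then
\begin{equation}\label{ibp}
\E[(|\xi|^2-k)\Phi(\xi)]=\E[\la\xi,\nabla\Phi(\xi)\ra].
\end{equation}
To see this, let $m(r)$ be the mean of $\Phi$ on the sphere of radius $r$, and integrate the derivative of $r^ke^{-r^2/2}m(r)$ over $(0,\infty)$. This function vanishes at $0$, and it vanishes at infinity because both it and its derivative are integrable.

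\medskip
\noindent\textbf{Variance formula.} For unit vectors $u,v\in\R^n$,
\begin{equation}\label{herm}
\E[H_p(\la a,u\ra)H_q(\la a,v\ra)]=\mathbf 1_{p=q}\,q!\,\la u,v\ra^q ,
\end{equation}
see \cite[Proposition 2.2.1]{NP12}. Hence, if $\chi=\sum_qc_qH_q/q!\in L^2(\nu)$ and $\mu$ is a probability measure on the unit sphere of $\R^n$,
\begin{equation}\label{var}
\Var\Big(\int\chi(\la a,u\ra)\,\mu(du)\Big)=\sum_{q\ge1}\frac{c_q^2}{q!}\iint\la u,v\ra^q\,\mu(du)\mu(dv).
\end{equation}
When $\mu$ is the image of $dx$ under $x\mapsto u_x$, the double integral is $M_q$.

\subsection{Proof of Theorem \ref{main}}\label{sec:proof}

Replacing $\varphi$ by $(\varphi-b_0-b_1H_1)/b_2$ preserves Assumption \ref{ass} and, by \eqref{ortho}, changes $\X_\ell$ at most by a sign. We may therefore suppose that
\begin{equation}\label{norm}
\varphi=\tfrac12H_2+\psi,\qquad \psi=\sum_{q\ge3}\frac{b_q}{q!}H_q .
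\end{equation}
By \eqref{ortho}, the centered variable $F:=\sqrt{2n}\,X_\ell$ equals $S+W$, where
$$
S=\frac{|a|^2-n}{\sqrt{2n}},\qquad W=\sqrt{2n}\int\psi(T_\ell(x))\,dx .
$$
Moreover $F$ is a $C^1$ function of $a$, and
$$
\la a,\nabla F\ra=\sqrt{2n}\,V,\qquad\text{where}\quad V=\int T_\ell(x)\,\varphi'(T_\ell(x))\,dx .
$$
Set $w=\E[W^2]$. The two statements below are proved in Section \ref{sec:est}.

\begin{proposition}\label{key}
For every $\ell\ge1$:
\begin{itemize}
\item[(i)] $\Var(F)=1+w$ and $w\le2\|\psi\|^2\,n\oM_3$;
\item[(ii)] $\E|V-1|\le\|z\varphi'\|/\sqrt n$;
\item[(iii)] $|\E[Wg(S)]|\le\sqrt6\,\|\psi\|\,\|g\|_\infty/\sqrt n$ for every bounded Borel function $g$.
\end{itemize}
\end{proposition}

\begin{lemma}\label{cubic}
For $\ell\ge2$ one has $n\oM_3\le Cr_{\ell;d}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main} assuming Proposition \ref{key} and Lemma \ref{cubic}]
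Let $\sigma=\sqrt{1+w}$, so that $\X_\ell=F/\sigma$. Take $h$ and $f$ as in \eqref{stein} and put $g(t)=f(t/\sigma)/\sigma$. Since $\sigma\ge1$, we have $\|g\|_\infty\le\sqrt{\pi/2}$ and $\|g'\|_\infty\le2$. Formula \eqref{ibp} with $\Phi=g(F)$ gives $\E[Sg(F)]=\E[Vg'(F)]$. Therefore
\begin{align*}
\E[h(\X_\ell)]-\E[h(Z)]&=\E[\sigma^2g'(F)-(S+W)g(F)]\\
&=\E[(1+w-V)g'(F)]-\E\big[W\big(g(F)-g(S)\big)\big]-\E[Wg(S)].
\end{align*}
In absolute value, the first term is at most $2w+2\E|V-1|$. The second is at most $2w$, because $|g(F)-g(S)|\le2|W|$. The third is bounded by (iii). By \eqref{TV},
\begin{equation}\label{bound}
\dTV(\X_\ell,Z)\le4w+2\,\E|V-1|+\frac{\sqrt{3\pi}\,\|\psi\|}{\sqrt n}.
\end{equation}
By (i) and (ii), the right-hand side is $O(n\oM_3+n^{-1/2})$. This is $O(r_{\ell;d})$, by Lemma \ref{cubic} and because $n^{-1/2}\le C\ell^{-(d-1)/2}$.
\end{proof}

\section{Moment estimates}\label{sec:est}

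\subsection{Proof of Proposition \ref{key}}

(i) By \eqref{var}, $\Var(F)=2n\sum_{q\ge2}b_q^2M_q/q!$. The term $q=2$ equals $1$. The other terms add up to $w$, and $|M_q|\le\oM_3$ for $q\ge3$.

\medskip
\noindent(ii) By \eqref{ibp} with $k=1$, we have $\E[V]=\E[Z\varphi'(Z)]=\E[H_2(Z)\varphi(Z)]=1$. Since $M_1=0$ and $|M_q|\le M_2=1/n$ for $q\ge2$, formula \eqref{var} with $\chi=z\varphi'$ gives $\Var(V)\le\|z\varphi'\|^2/n$.

\medskip
\noindent(iii) Rotations of $\R^n$ preserve the law of $a$ and the value of $S$. Hence $\E[\psi(\la a,u\ra)g(S)]$ is the same for all unit vectors $u$, and we may average it over the whole unit sphere of $\R^n$ instead of over the points $u_x$. With $\tau$ the uniform probability on that sphere, this gives
$$
\E[Wg(S)]=\sqrt{2n}\;\E[Rg(S)],\qquad R=\int\psi(\la a,v\ra)\,\tau(dv).
$$
The odd moments of a coordinate $v_1$ under $\tau$ vanish. Its even moments of order at least $4$ are at most $\int v_1^4\,\tau(dv)=3/(n(n+2))$. As $R$ is centered, \eqref{var} yields
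$$
\E[R^2]=\sum_{q\ge3}\frac{b_q^2}{q!}\int v_1^q\,\tau(dv)\le\frac{3\|\psi\|^2}{n^2},
$$
and (iii) follows. \qed

\subsection{Proof of Lemma \ref{cubic}}

Put $\gamma_\ell(t)=G_{\ell;d}(\cos(t/\ell))$. The classical bound \cite[Theorem 7.32.2]{Sze75} states that
$$
|P_\ell^{(\alpha,\alpha)}(\cos\theta)|\le C\theta^{-\alpha-1/2}\ell^{-1/2},\qquad 1/\ell\le\theta\le\pi/2 .
$$
Since $P_\ell^{(\alpha,\alpha)}(1)=\binom{\ell+\alpha}{\ell}\ge c\ell^\alpha$ and $|\gamma_\ell|\le1$, it gives
\begin{equation}\label{szego}
|\gamma_\ell(t)|\le C(1+t)^{-(d-1)/2},\qquad 0\le t\le\pi\ell/2 .
\end{equation}
As $|G_{\ell;d}|$ is even and $\sin\theta\le\theta$, spherical coordinates with $\theta=t/\ell$ give, for all $q$,
\begin{equation}\label{polar}
\oM_q\le C\ell^{-d}\int_0^{\pi\ell/2}|\gamma_\ell(t)|^q\,t^{d-1}\,dt .
\end{equation}
Taking $q=3$ and using $n\le C\ell^{d-1}$, we conclude that
$$
n\oM_3\le\frac C\ell\int_0^{\pi\ell/2}(1+t)^{-(d-1)/2}\,dt\le Cr_{\ell;d}.
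$$
This proves the lemma, and completes the proof of Theorems \ref{main} and \ref{CGR}. \qed

\appendix

\section{Square integrable nonlinearities}\label{app}

In \eqref{bound}, only the term $\E|V-1|$ involves $\varphi'$. To bound it in terms of $\|\varphi\|$ we need the following estimate. It is a version, uniform in $\ell$, of the moment bounds in \cite{MRZ25,Mai25}.

\begin{lemma}\label{high}
There is $\ell_0=\ell_0(d)$ such that $q\oM_q\le C\ell^{-d}$ for all $q\ge5$ and $\ell\ge\ell_0$.
\end{lemma}

\begin{proof}
By \eqref{szego}, there is $K=K(d)$ such that $|\gamma_\ell|\le1/2$ on $[K,\pi\ell/2]$. By the Mehler--Heine formula \cite[Theorem 8.1.1]{Sze75}, $\gamma_\ell$ converges, uniformly on bounded subsets of $\mathbb C$, to
$$
j(t)=\Gamma(\alpha+1)(t/2)^{-\alpha}J_\alpha(t)=\int_{\mathbb S^{d-1}}\cos(tv_1)\,dv ,
$$
where $dv$ is the uniform probability and the last equality is Poisson's integral. The functions $(1-\gamma_\ell(t)^2)/t^2$ are entire, so by the maximum principle they converge locally uniformly to $(1-j(t)^2)/t^2$. This limit equals $1/d$ at $t=0$ and is positive on $\R$. Hence $\gamma_\ell(t)^2\le1-2ct^2\le e^{-2ct^2}$ on $[0,K]$ for large $\ell$. Now \eqref{polar} and \eqref{szego} give
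$$
\ell^d\,\oM_q\le C\int_0^Ke^{-cqt^2}t^{d-1}\,dt+C\,2^{5-q}\int_K^\infty(1+t)^{-3(d-1)/2}\,dt\le C(q^{-d/2}+2^{-q}),
$$
which is at most $C/q$ because $d\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rough}]
Normalize $\varphi$ as in \eqref{norm} and let $\ell\ge\ell_0$. Suppose first that $\varphi$ is a polynomial. Write $\varphi=\varphi_0+\varphi_1$, where $\varphi_0$ collects the Hermite terms of degree at most $4$, and split $V=V_0+V_1$ accordingly. Proposition \ref{key}(ii), applied to $\varphi_0$, gives
$$
\E|V_0-1|\le\|z\varphi_0'\|/\sqrt n\le C\|\varphi\|\,\ell^{-1/2},
$$
since $\varphi_0\mapsto z\varphi_0'$ is a linear map on a fixed finite-dimensional space. Next, $V_1=\la a,A\ra$ with $A=\int\varphi_1'(T_\ell(x))\,u_x\,dx\in\R^n$. From $H_q'=qH_{q-1}$, \eqref{herm} and Lemma \ref{high} we get
$$
(\E|V_1|)^2\le n\,\E[|A|^2]=n\sum_{q\ge5}\frac{b_q^2}{q!}\,qM_q\le C\|\varphi\|^2\,\ell^{-1}.
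$$
Together with \eqref{bound}, Proposition \ref{key}(i) and Lemma \ref{cubic}, this shows that
\begin{equation}\label{unif}
\dTV(\X_\ell,Z)\le C\big(\|\varphi\|+\|\varphi\|^2\big)\,\ell^{-1/2}.
\end{equation}

For general $\varphi$, apply \eqref{unif} to the partial sums of its Hermite series, whose norms are at most $\|\varphi\|$. For fixed $\ell$, the corresponding variables $F$ converge in $L^2(\mathbb P)$ by Jensen's inequality, and their variances are at least $1$. So the standardized variables converge in law to $\X_\ell$. The test functions in \eqref{TV} are bounded and continuous, hence \eqref{unif} passes to the limit.
\end{proof}

\end{document}
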